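\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\bar C}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\bf A short proof of global existence for the three-dimensional full
compressible Navier-Stokes equations with vacuum at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wen and Zhu proved that the full compressible Navier-Stokes equations in
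$\R^3$, with vacuum at infinity, have a unique global strong solution when the
initial mass lies below a threshold that is explicit in the coefficients of
viscosity and heat conduction. We give a short proof of this theorem, threshold
included. One decreasing functional gives the lower-order bounds and, with an
elementary kernel estimate, the upper bound of the density. One Gronwall
inequality then controls the material derivatives of velocity and temperature
together. The only result on the system that we quote is local well-posedness.
Exponential decay follows with no further restriction on the mass.
\end{abstract}

\noindent{\bf Key Words}: Heat-conducting compressible fluids, global strong
solutions, vacuum, Lyapunov functional, exponential decay.\\[0.8mm]
\noindent{\bf 2020 Mathematics Subject Classification}. 35Q30, 76N10, 35K65.

\tableofcontents

\section{Introduction}

The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous,
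heat-conducting perfect gas in $\R^3$ obey
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\di(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)=\di S,\\
\rho(\theta_t+u\cdot\nabla\theta)=\kappa\Delta\theta+S:\nabla u,
\end{cases}
\end{equation}
where the stress $S$ and the pressure $P$ are
\[
S=\cT(u)-PI_3,\qquad
\cT(u)=\mu\big(\nabla u+(\nabla u)'\big)+\lambda(\di u)I_3,\qquad P=\rho\theta .
\]
As in \cite{WZ}, the gas constant and the specific heat are set equal to one.
The constants $\mu,\lambda,\kappa$ satisfy $\mu>0$, $2\mu+3\lambda\ge0$ and
$\kappa>0$.

Global solutions near a non-vacuum equilibrium go back to Matsumura and Nishida
\cite{MN} for smooth data and to Hoff \cite{Hoff97} for discontinuous data. With
vacuum, Cho and Kim \cite{CK} constructed local strong solutions, and Huang and
Li \cite{HL18} obtained global ones for small energy and positive far-field
density. Wen and Zhu \cite{WZ} treated vacuum at infinity under a restriction on
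the mass. Their proof closes a bootstrap through four lemmas. It then bounds the
temperature through three successive higher-order energy estimates, and ends by
invoking the blow-up criterion of \cite{WZ13}.

Later work has enlarged the class of data. Li \cite{Li} required smallness of a
scaling-invariant quantity when $2\mu>\lambda$, a restriction removed by Wen
\cite{Wen}. Liang \cite{Liang} and Lai, Xu and Zhang \cite{LXZ} treated small
energy and proved exponential decay. Xu and Zhong \cite{XZ} recently gave a
condition that is explicit in the coefficients. The argument of \cite{Li} couples
five a priori estimates, while that of \cite{XZ} uses time-weighted higher-order
estimates to bound $\di u$ in $L^1_tL^\infty_x$. Both leave the continuation of
the solution to blow-up criteria proved elsewhere; see \cite{HL13,HLW}.

Our purpose is a simpler, complete proof of the global existence theorem of
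\cite{WZ}. There are two difficulties.

\medskip
$(D_1)$: The lower-order estimates of $u$ and $\theta$ depend on each other.
\medskip

We choose weights $\sigma,\beta$ for which the single functional $\cL$ in
(\ref{L}) decreases. A functional of this form occurs in \cite[Section 5.2]{WZ},
where it gives decay once global existence is known, under a second smallness
condition. Related combinations are used in \cite{Li,XZ}. With our weights it
replaces the three energy lemmas of the bootstrap, and the second condition
disappears. For the density we follow \cite{WZ} in using the identity of Lions
\cite{Lions} and Desjardins \cite{Des}. We bound its commutator directly from the
kernel, in the manner of Hoff \cite{Hoff05}, so no commutator theorem is needed.

\medskip
$(D_2)$: Restarting the local solution requires $L^2$ bounds for both
$\sqrt\rho\,\dot u$ and $\sqrt\rho\,\dot\theta$, where the dot is the material
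derivative.
\medskip

Energy estimates for these quantities originate with Hoff \cite{Hoff95,Hoff97}.
Their sum does not close, because the second contains the dissipation of the
first multiplied by a factor not yet known to be bounded. The usual remedy is an
intermediate evolution estimate for $\|\nabla\theta\|_{L^2}$, which is one of the
longest computations in \cite[Section 3]{WZ}. We omit that estimate. Taking the
\emph{square root} of the sum cancels the bad factor, and two one-line tests of
the undifferentiated temperature equation close the inequality (Lemma
\ref{le:material}). This step and the choice of weights are what we believe to be
new. The concluding bound on $\nabla\rho$ is the logarithmic Gronwall argument of
Huang, Li and Xin \cite{HLX}.

\medskip
\noindent{\bf Notation:}
\medskip

(i) $\int f=\int_{\R^3}f\,dx$, $\|f\|_r=\|f\|_{L^r(\R^3)}$, $m_0=\int\rho_0$.

(ii) $D^{k,r}=\{f\in L^1_{\rm loc}:\nabla^kf\in L^r\}$, $D^k=D^{k,2}$,
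$D_0^1=L^6\cap D^1$.

(iii) $\nu=2\mu+\lambda$, $\mu_*=\min\{\mu,\kappa\}$, $\nu_*=\min\{\nu,\kappa\}$.
Thus $\mu<\nu$, $\nu/4\le\mu+\lambda<\nu$ and $\mu/\mu_*\le\nu/\nu_*$.

(iv) $\dot f=f_t+u\cdot\nabla f$, $G=\nu\di u-P$, $\omega=\curl u$,
$Q=S:\nabla u$.

(v) $a(t)=\|\sqrt\rho\,\dot u\|_2$, $b(t)=\|\sqrt\rho\,\dot\theta\|_2$,
$h(t)=\|\nabla\theta\|_2$.

\medskip
Section \ref{sec2} states the results. Sections \ref{sec3}, \ref{sec4} and
\ref{sec5} treat continuation, global existence and decay, in that order.
Appendix A states the two results we quote beyond textbook analysis. Appendix B,
which the other proofs do not use, recovers the blow-up criterion of \cite{WZ}.
The further theorem of \cite{WZ} on classical regularity for smoother densities
is not reproved here.

\section{Main results}\label{sec2}

We prescribe $(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)$, and all three
unknowns vanish at spatial infinity. Throughout, $q\in(3,6)$ and
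\begin{equation}\label{data}
\rho_0\ge0,\quad\theta_0\ge0,\quad\rho_0\in L^1\cap H^1\cap W^{1,q},\quad
(u_0,\theta_0)\in D_0^1\cap D^2,
\end{equation}
\begin{equation}\label{comp}
\di\cT(u_0)-\nabla(\rho_0\theta_0)=\sqrt{\rho_0}\,g_1,\qquad
\kappa\Delta\theta_0+\cT(u_0):\nabla u_0=\sqrt{\rho_0}\,g_2
\end{equation}
for some $g_1,g_2\in L^2$. If $m_0=0$, then (\ref{comp}) forces the data to vanish
and the solution is zero. We therefore take $m_0>0$.

\begin{definition}[Strong solution]
A strong solution on $[0,T]$ is a triple with $\rho,\theta\ge0$ which takes the
initial data, solves (\ref{NS}) a.e., and satisfies
\begin{equation}\label{class}
\begin{gathered}
\rho\in C([0,T];H^1\cap W^{1,q}),\qquad\rho_t\in C([0,T];L^2\cap L^q),\\
(u,\theta)\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
(u_t,\theta_t)\in L^2(0,T;D_0^1),\qquad
(\sqrt\rho\,u_t,\sqrt\rho\,\theta_t)\in L^\infty(0,T;L^2).
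\end{gathered}
\end{equation}
It is global if this holds for every $T>0$.
\end{definition}

By Appendix A there is a unique strong solution on a maximal interval $[0,T^*)$.

\subsection{A blow-up criterion}

\begin{theorem}\label{th:blow}
Assume (\ref{data}) and (\ref{comp}). Then $T^*=\infty$ whenever
\begin{equation}\label{M}
\sup_{0\le t<T^*}\big(\|\rho\|_\infty+\|\nabla u\|_2+\|\sqrt\rho\,\theta\|_2\big)
+\int_0^{T^*}(a^2+h^2)\,dt<\infty.
\end{equation}
\end{theorem}

\begin{remark}
This statement also follows from the Serrin-type criterion of \cite{HL13}. We
prove it directly so that no part of the difficulty is left to a citation. A
reader who accepts that criterion needs only Lemma \ref{le:elliptic} and Section
\ref{sec4} for global existence.
\end{remark}

\subsection{Global strong solution}

Given $\bar\rho,K_1,K_2>0$, let $E$ be the number called $\tilde E$ in \cite{WZ}:
\[
E=\frac{14\mu+9\lambda}{2\mu}+\frac{6\bar\rho K_2}{\mu(\mu+\lambda)K_1}
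+\frac{8\bar\rho\kappa K_2}{\mu(\mu+\lambda)^2K_1}+1 .
\]

\begin{theorem}[Global strong solution]\label{th:main}
There are $\va,\check C\in(0,1)$, depending only on $\bar\rho,K_1,K_2$, with the
following property. Assume (\ref{data}), (\ref{comp}) and
\[
\rho_0\le\bar\rho,\qquad\|\nabla u_0\|_2^2\le K_1,\qquad
\|\sqrt{\rho_0}\,\theta_0\|_2^2\le K_2 .
\]
Then (\ref{NS}) has a unique global strong solution, and $\rho\le\frac32\bar\rho$,
provided that
\begin{equation}\label{small}
m_0^{2/3}E^2\le\va^2\min\Big\{\nu_*^4,\ \mu^2\mu_*^2E,\
\frac{\mu\mu_*^2\kappa^2}{\nu_*}\Big\}.
\end{equation}
Condition (\ref{small}) holds in particular if
\begin{equation}\label{WZsmall}
m_0\le\check C\min\Big\{\frac{\kappa^6}{E^3},\ \frac{\nu^6}{E^3},\
\frac{\mu^6}{E^2},\ \frac{\kappa^4\mu^2}{\nu^8E^6},\
\frac{\mu^{12}\nu^{12}}{E^{12}}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The threshold $\va_0$ of \cite[Theorem 2.2.1]{WZ} is a minimum of eleven terms,
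five of which are those in (\ref{WZsmall}). Hence Theorem \ref{th:main} contains
that theorem for all admissible $\mu,\lambda,\kappa$.
\end{remark}

\begin{remark}
Fix $\lambda$, put $\kappa=\mu^r$ and let $\mu\to\infty$. Then (\ref{small}) admits
masses of order $\mu_*^6(1+\mu^{r-3})^{-3}$, which tends to infinity for $0<r<5$.
The corresponding range in \cite{WZ} is $\frac32<r<5$. See \cite{XZ} for a
different result with large viscosity.
\end{remark}

\subsection{Asymptotic behavior}

\begin{theorem}[Asymptotic behavior]\label{th:decay}
Under the hypotheses of Theorem \ref{th:main},
\[
\int\big(\rho\theta^2+|\nabla u|^2\big)\le\bC e^{-2\alpha t},\qquad
\int|\nabla\theta|^2\le\bC e^{-\alpha t}\qquad(t\ge0).
\]
Here $\alpha=c\,\mu_*m_0^{-2/3}$ with $c=c(\bar\rho)>0$, and $\bC$ is independent
of $t$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.3.1]{WZ}, without its additional condition
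$m_0\le\tilde\va_0$. Under other hypotheses, exponential decay of these and higher
norms is known; see \cite{Liang,LXZ,XZ}.
\end{remark}

\section{A blow-up criterion}\label{sec3}

For $T<T^*$ we have $u\in L^2(0,T;W^{1,\infty})$, so $u$ has a bi-Lipschitz flow
$X$. Along each trajectory,
\begin{equation}\label{flow}
\rho(X(t),t)=\rho_0(X(0))\exp\Big(-\int_0^t\di u(X(s),s)\,ds\Big).
\end{equation}
The exponential is the reciprocal of the Jacobian, so $\int\rho=m_0$ at all times.
With (\ref{class}) this gives, on $(0,T)$,
\[
\dot u,\dot\theta\in L^2_tD_0^1,\quad
\rho\dot u,\rho\dot\theta,Q\in L^\infty_tL^{6/5},\quad
\rho_t\in L^\infty_tL^{3/2},\quad
\nabla u,\nabla\theta,P\in H^1(\R^3\times(0,T)).
\]
In particular, for a.e.\ $t$ the last two equations of (\ref{NS}) may be tested
with any element of $D_0^1$. Relations involving time derivatives are understood
for a.e.\ $t$.

\begin{lemma}\label{le:elliptic}
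If $\rho\le R$, then $\|\nabla G\|_2\le\sqrt R\,a$. Moreover, for $r\in\{2,3,6\}$
and with $C=C(R)$,
\begin{equation}\label{ell}
\begin{aligned}
\|G\|_r+\mu\|\omega\|_r&\le Cm_0^{\frac1r-\frac16}a,&
\|P\|_r&\le Cm_0^{\frac1r-\frac16}h,\\
\|\nabla u\|_r&\le Cm_0^{\frac1r-\frac16}\Big(\frac a\mu+\frac h\nu\Big),\qquad&
\|S\|_r&\le Cm_0^{\frac1r-\frac16}(a+h).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The momentum equation is the Helmholtz decomposition
\begin{equation}\label{helm}
\rho\dot u=\nabla G-\mu\curl\omega .
\end{equation}
Hence $\|\nabla G\|_2\le\|\rho\dot u\|_2$, and the Calder\'on-Zygmund inequality
gives
\begin{equation}\label{CZ}
\|\nabla G\|_p+\mu\|\nabla\omega\|_p\le C_p\|\rho\dot u\|_p\qquad(1<p<\infty).
\end{equation}
Put $\frac1s=\frac1r-\frac16$ and $\frac1p=\frac1r+\frac13$. Then
\[
\|\rho\dot u\|_p\le\|\sqrt\rho\|_s\,a,\qquad\|P\|_r\le\|\rho\|_s\|\theta\|_6,
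\qquad\|\sqrt\rho\|_s+\|\rho\|_s\le Cm_0^{1/s},
\]
and Sobolev's inequality yields the first line of (\ref{ell}). The second follows
from $\|\nabla u\|_r\le C(\|\omega\|_r+\|\di u\|_r)$, $\nu\di u=G+P$ and
$|S|\le C(|G|+\mu|\nabla u|)$.
\end{proof}

The next lemma is the usual energy identity, stated at the regularity available
to us. Write $\Lambda f=f_t+\di(fu)=\dot f+f\di u$.

\begin{lemma}\label{le:energy}
Let $T<T^*$, $w\in L^2(0,T;D_0^1)$, $J\in L^2(0,T;L^2)$ and
$f\in L^2(0,T;L^{6/5})$. If $\Lambda(\rho w)=\di J+f$ in distributions, then
$\int\rho w^2$ has an absolutely continuous representative on $[0,T]$, and
\[
\frac12\frac d{dt}\int\rho w^2=-\int J\cdot\nabla w+\int fw .
\]
\end{lemma}

\begin{proof}
We have $(\rho w)_t=\di(J-\rho wu)+f\in L^2(0,T;(D_0^1)^*)$. Let the subscript
$\delta$ denote mollification in time. The Friedrichs commutator
$\partial_t\big(\rho w_\delta-(\rho w)_\delta\big)$ is bounded in
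$L^2_{\rm loc}(0,T;L^{6/5})$ by $C\|\rho_t\|_{L^\infty_tL^{3/2}}\|w\|_{L^2_tL^6}$.
It tends to zero there when $w$ is smooth in $t$, hence for every $w$ by density.
We may thus let $\delta\to0$ in
\[
\frac d{dt}\int\rho w_\delta^2
=2\langle(\rho w_\delta)_t,w_\delta\rangle-\int\rho_tw_\delta^2 .
\]
The transport terms cancel because $\int\rho_tw^2=2\int\rho w\,u\cdot\nabla w$.
What remains is the stated derivative, which lies in $L^1(0,T)$.
\end{proof}

For the rest of this section we assume (\ref{M}). Constants $\bC$, and those
implied by $O(\cdot)$, may depend on the data, the coefficients and the quantity
in (\ref{M}), but not on $t$. Set $A=\|\nabla\dot u\|_2$.

\begin{lemma}\label{le:material}
Under (\ref{M}), whether or not $T^*$ is finite,
\[
\sup_{0\le t<T^*}(a+b+h)+\int_0^{T^*}A^2\,dt\le\bC .
\]
\end{lemma}

\begin{proof}
Put
\[
N=a+h\in L^2(0,T^*),\qquad V=|\nabla u|+P,\qquad W=(1+a^2+b^2)^{1/2}.
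\]
We have $\|V\|_2\le\bC$ by (\ref{M}) and $\|V\|_6\le\bC N$ by (\ref{ell}), so
\begin{equation}\label{V}
\|V\|_3^2\le\bC N,\qquad\|V\|_4^4\le\bC N^3 .
\end{equation}

\noindent{\bf Step 1: Two tests of the temperature equation.}
For $\varphi\in D_0^1$,
\[
\int\rho\dot\theta\varphi+\kappa\int\nabla\theta\cdot\nabla\varphi=\int Q\varphi
\le C\|\nabla u\|_2\|S\|_3\|\nabla\varphi\|_2 ,
\]
where $\|S\|_3\le\bC\min\{N,N^{1/2}\}$ by (\ref{ell}) and (\ref{V}). The choices
$\varphi=\dot\theta$ and $\varphi=\theta$ give
\begin{align}
b^2&\le\bC N\|\nabla\dot\theta\|_2,\label{test1}\\
\kappa h^2&\le\|\sqrt\rho\,\theta\|_2\,b+\bC\|\nabla u\|_2N^{3/2}.\label{test2}
\end{align}
By (\ref{test2}), $N^2\le\bC(a^2+b+N^{3/2})$. Therefore
\begin{equation}\label{NW}
N\le\bC W .
\end{equation}

\noindent{\bf Step 2: The differentiated equations.}
For functions $f$ and vector fields $J$ we have
\[
(\partial_jf)^{\textstyle\cdot}=\partial_j\dot f-\partial_ju\cdot\nabla f,\qquad
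\Lambda\di J=\di\big(\Lambda J-(J\cdot\nabla)u\big).
\]
The second identity holds in distributions for $J\in H^1(\R^3\times(0,T))$. Since
$S=O(V)$ and $\dot P=\rho\dot\theta-P\di u$, the first gives
$\dot S=\cT(\dot u)-\rho\dot\theta I_3+O(V^2)$. Applying $\Lambda$ to the last two
equations of (\ref{NS}), we find
\begin{align*}
\Lambda(\rho\dot u)&=\di\big(\cT(\dot u)-\rho\dot\theta I_3+O(V^2)\big),\\
\Lambda(\rho\dot\theta)&=\di\big(\kappa\nabla\dot\theta+O(V|\nabla\theta|)\big)+O(VZ),
\qquad Z=|\nabla\dot u|+\rho|\dot\theta|+V^2 .
\end{align*}
The temperature equation also gives
$\|\nabla\theta\|_6\le C\|\Delta\theta\|_2\le\bC\|Z\|_2$. Hence, by (\ref{V}),
\[
\|V\nabla\theta\|_2^2+\|VZ\|_{6/5}^2\le\bC\|V\|_3^2\|Z\|_2^2
\le\bC N(A^2+b^2+N^3).
\]
On each $[0,T]$ with $T<T^*$, (\ref{class}) shows that $N$ and $b$ are bounded and
$A\in L^2$. So Lemma \ref{le:energy} applies to $\dot\theta$ and to the components
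of $\dot u$. Using $\int\cT(\dot u):\nabla\dot u\ge\mu A^2$ and Young's inequality,
we obtain
\begin{align}
(a^2)'+\mu A^2&\le\bC(b^2+N^3),\label{da}\\
(b^2)'+\kappa\|\nabla\dot\theta\|_2^2&\le\bC N(A^2+b^2+N^3).\label{db}
\end{align}

\noindent{\bf Step 3: The square root.}
Add (\ref{da}) and (\ref{db}) and divide by $2W$. By (\ref{NW}) the factor $N$
disappears:
\[
W'+\frac{\kappa\|\nabla\dot\theta\|_2^2}{2W}\le\bC_1(A^2+b^2+N^3).
\]
Let $\Phi=W+\mu^{-1}(\bC_1+1)a^2$. By (\ref{da}), and then (\ref{test1}) and
(\ref{NW}),
\[
\Phi'+A^2+\frac{\kappa\|\nabla\dot\theta\|_2^2}{2W}\le\bC(b^2+N^3)
\le\bC N\|\nabla\dot\theta\|_2+\bC N^2W
\le\frac{\kappa\|\nabla\dot\theta\|_2^2}{2W}+\bC N^2W .
\]
Thus $\Phi'+A^2\le\bC N^2\Phi$, where $N^2\in L^1(0,T^*)$ and $\Phi(0)<\infty$.
Gronwall's inequality and (\ref{NW}) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:blow}]
Suppose that $T^*<\infty$, and allow $\bC$ to depend on $T^*$. Lemma
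\ref{le:material} and (\ref{V}) give
$\|\Delta\theta\|_2\le\bC(b+\|V\|_4^2)\le\bC$, whence
$\|\nabla\theta\|_{H^1}+\|\theta\|_\infty\le\bC$.

Let $y=e+\|\nabla\rho\|_2+\|\nabla\rho\|_q$ and $r\in\{2,q\}$. We have
$\|\rho\dot u\|_r\le\bC\|\dot u\|_6\le\bC A$ and $\|\nabla P\|_r\le\bC y$. So
(\ref{CZ}) and Sobolev's inequality give
\[
\|\nabla^2u\|_r\le\bC\big(\|\rho\dot u\|_r+y\big)\le\bC(A+y),\qquad
\|\di u\|_\infty+\|\omega\|_\infty\le\bC(1+A).
\]
By (\ref{BKM}), $\|\nabla u\|_\infty\le\bC(1+A)^2\log y$. The $W^{1,r}$ estimate
for the continuity equation now reads
\[
y(t)\le y(0)+\bC\int_0^t\big(\|\nabla u\|_\infty\,y+\|\nabla^2u\|_2
+\|\nabla^2u\|_q\big)\,ds
\le y(0)+\bC\int_0^t(1+A)^2\,y\log y\,ds .
\]
Since $1+A\in L^2(0,T^*)$, the function $y$ is bounded. So is
$\|\nabla^2u\|_2\le\bC(a+y)$.

At almost every $t_0<T^*$, therefore, the solution satisfies (\ref{data}), and
also (\ref{comp}) with $g_1=\sqrt\rho\,\dot u$ and
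$g_2=\sqrt\rho\,(\dot\theta+\theta\di u)$. All the norms involved are bounded
independently of $t_0$. Appendix A extends the solution to $[0,t_0+\tau]$ with
$\tau>0$ independent of $t_0$. Taking $t_0>T^*-\tau$ contradicts maximality.
\end{proof}

\section{Global strong solution}\label{sec4}

In this section $C$ and $C_0$ depend only on $\bar\rho,K_1,K_2$. In particular they
do not depend on $\va$ or on the coefficients. Since $14\mu+9\lambda\ge6\nu$, the
definition of $E$ gives
\begin{equation}\label{E}
E\ge1,\qquad 2\le\nu+\frac1\nu+\frac\kappa{\nu^2}\le C\mu E .
\end{equation}

We first check that (\ref{WZsmall}) implies (\ref{small}) when $\check C$ is a small
multiple of $\va^3$. The first two terms of (\ref{WZsmall}) give
$m_0^{2/3}E^2\le\check C^{2/3}\nu_*^4$. If $\kappa\le\mu$ this suffices, because
$\mu_*=\nu_*=\kappa$ and the minimum in (\ref{small}) is $\nu_*^4$. If $\kappa>\mu$,
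then $\mu_*=\mu$, and the third term gives
$m_0^{2/3}E^2\le\check C^{2/3}\mu^4E$. The last two terms give
\[
m_0^{1/2}m_0^{1/6}E^2\le\check C^{2/3}\,\frac{\mu^3\kappa^2}{\nu}\cdot\frac1{\nu E^3}
\le C\check C^{2/3}\,\frac{\mu^3\kappa^2}{\nu_*},
\]
since $\nu E^3\ge\mu E\ge1/C$. This proves the implication.

Assume (\ref{small}) from now on. Define
\begin{equation}\label{L}
\cL=\int\Big(\mu|\omega|^2+\frac{G^2}\nu+\sigma\rho\theta^2+\beta\rho|u|^2\Big),
\qquad\cD=(a^2+\sigma\kappa h^2)^{1/2},
\end{equation}
with the weights
\[
\sigma=\frac{2\bar\rho\kappa}{\nu\nu_*}
=2\bar\rho\max\Big\{\frac1\nu,\frac\kappa{\nu^2}\Big\},\qquad
\beta=\frac{E^2}{\va\mu\mu_*^2}.
\]
The three parts of (\ref{small}) say exactly that
\begin{equation}\label{three}
m_0^{1/6}E^{1/2}\le\sqrt\va\,\nu_*,\qquad\beta m_0^{2/3}\le\va\mu E,\qquad
\beta m_0^{2/3}\le\frac{\va\kappa^2}{\nu_*}.
\end{equation}
As long as $\rho\le2\bar\rho$, we have
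\begin{equation}\label{coer}
\int\rho|f|^2\le Cm_0^{2/3}\|\nabla f\|_2^2\quad(f\in D_0^1),\qquad
\mu\|\nabla u\|_2^2\le\mu\|\omega\|_2^2+\frac2\nu\big(\|G\|_2^2+\|P\|_2^2\big)
\le2\cL .
\end{equation}
By (\ref{E}), (\ref{three}) and (\ref{coer}), we can fix $C_0$ such that
\[
\cL(0)\le C\big(\nu+\sigma+\beta m_0^{2/3}\big)\le C_0\mu E .
\]

\begin{proposition}\label{prop}
Let $\va$ be small enough in terms of $\bar\rho,K_1,K_2$, and let $T<T^*$. If
\begin{equation}\label{hyp}
\rho\le2\bar\rho,\qquad\cL\le2C_0\mu E\qquad\text{on }[0,T],
\end{equation}
then on $[0,T]$ we have $\rho\le\frac32\bar\rho$ and
\begin{equation}\label{lyap}
\cL'+\tfrac12\cD^2+\beta\mu\|\nabla u\|_2^2\le0 .
\end{equation}
\end{proposition}

\begin{corollary}\label{cor}
The conclusions of Proposition \ref{prop} hold on $[0,T^*)$, condition (\ref{M})
holds, and $T^*=\infty$. This proves Theorem \ref{th:main}.
\end{corollary}

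\begin{proof}
The functions $\|\rho\|_\infty$ and $\cL$ are continuous, and (\ref{hyp}) is strict
at $t=0$. The proposition improves both bounds, so they persist on $[0,T^*)$.
Integrating (\ref{lyap}) and using (\ref{coer}) gives (\ref{M}). Theorem
\ref{th:blow} yields $T^*=\infty$, and uniqueness is part of Appendix A.
\end{proof}

\noindent{\bf\underline{Proof of Proposition \ref{prop}}:} We derive an identity for
$\cL$, estimate its terms, and then bound the density.

\begin{lemma}\label{le:identity}
For every strong solution and any constants $\sigma,\beta\ge0$ in (\ref{L}),
\[
\tfrac12\cL'+\cD^2+\beta\mu\|\nabla u\|_2^2=J_1+J_2+J_3+J_4,
\]
where
\begin{align*}
J_1&=\frac\kappa\nu\int\nabla\theta\cdot\nabla G,&
J_2&=\int\rho\dot u\cdot(u\cdot\nabla u),\\
J_3&=\int Q\Big(\sigma\theta-\frac G\nu\Big)-\frac1\nu\int Pu\cdot\nabla G,\qquad&
J_4&=\beta\int\big(P-(\mu+\lambda)\di u\big)\di u .
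\end{align*}
\end{lemma}

\begin{proof}
Test (\ref{helm}) with $u_t=\dot u-u\cdot\nabla u$. As $\nu\di u_t=G_t+P_t$,
\[
\frac12\frac d{dt}\int\Big(\mu|\omega|^2+\frac{G^2}\nu\Big)+a^2
=J_2-\frac1\nu\int GP_t .
\]
Insert $P_t=\kappa\Delta\theta+Q-\di(Pu)$ and integrate by parts. Then add the
temperature equation tested with $\sigma\theta$ and the momentum equation tested
with $\beta u$.
\end{proof}

\begin{lemma}
Under the hypotheses of Proposition \ref{prop}, inequality (\ref{lyap}) holds.
\end{lemma}

\begin{proof}
By (\ref{coer}) and (\ref{hyp}), $\|\nabla u\|_2^2\le CE$. By definition, $a\le\cD$
and $h\le C\sqrt{\nu\nu_*}\,\cD/\kappa$. Together with (\ref{ell}) these give
\begin{equation}\label{D}
\|\nabla u\|_6\le\frac{C\cD}{\mu_*},\qquad
a+h\le C\sqrt{\frac\nu{\nu_*}}\,\cD,\qquad
\frac a\nu+\sigma h\le\frac{C\cD}{\sqrt{\nu\nu_*}} .
\end{equation}
Using Lemma \ref{le:elliptic}, (\ref{three}) and (\ref{D}), we obtain
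\begin{align*}
J_1&\le\frac{\kappa\sqrt{2\bar\rho}}\nu\,ha\le\frac12\cD^2,\\
J_2&\le Ca\|u\|_6\|\nabla u\|_3\le\frac C{\sqrt{\mu_*}}\cD^{3/2}\|\nabla u\|_2^{3/2}
\le\frac18\cD^2+\frac{CE^2}{\mu_*^2}\|\nabla u\|_2^2,\\
J_3&\le C\|\nabla u\|_2\big(\|S\|_3+\|P\|_3\big)\Big(\frac a\nu+\sigma h\Big)
\le\frac{Cm_0^{1/6}E^{1/2}}{\nu_*}\cD^2\le C\sqrt\va\,\cD^2,\\
J_4&\le\frac{\beta\|P\|_2^2}{4(\mu+\lambda)}\le\frac{C\beta m_0^{2/3}}\nu h^2
\le\frac{C\va\kappa^2}{\nu\nu_*}h^2\le C\va\cD^2 .
\end{align*}
Since $E^2/\mu_*^2=\va\beta\mu$, for small $\va$ the sum is at most
$\frac34\cD^2+\frac12\beta\mu\|\nabla u\|_2^2$.
\end{proof}

\begin{lemma}
Under the hypotheses of Proposition \ref{prop}, $\rho\le\frac32\bar\rho$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\Gamma(x)=-1/(4\pi|x|)$ and $\psi=\partial_j\Gamma*(\rho u_j)$, with summation
over repeated indices. Convolution with $\nabla\Gamma$ maps $L^2\cap L^q$ into the
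space $C_b$ of bounded continuous functions. Hence
$\psi\in C([0,T];C_b^1)\cap H^1(0,T;C_b)$, and the chain rule applies to $\psi$
along trajectories. By (\ref{helm}),
$G=\partial_j\Gamma*\big((\rho u_j)_t+\partial_i(\rho u_iu_j)\big)$. Therefore
$\cK=\dot\psi-G$ is given by
\begin{align*}
\cK(x)&=\int\partial_j\Gamma(x-y)\,
\partial_{y_i}\big[(u_i(x)-u_i(y))(\rho u_j)(y)\big]\,dy\\
&=\int\partial_{ij}\Gamma(x-y)\,(u_i(x)-u_i(y))(\rho u_j)(y)\,dy .
\end{align*}
No boundary term arises at $y=x$, by Morrey's inequality
$|u(x)-u(y)|\le C\|\nabla u\|_6|x-y|^{1/2}$.

For $0<s<3$, splitting at $|x-y|=m_0^{1/3}$ shows that
$\int\rho(y)|x-y|^{-s}dy\le Cm_0^{1-s/3}$. Apply this with $s=\frac{12}5$, after
H\"older's inequality, and with $s=\frac52$. Since
$\|u\|_\infty^2\le C\|u\|_6\|\nabla u\|_6$, we get
\begin{align*}
\|\psi\|_\infty&\le Cm_0^{1/6}\|u\|_6\le Cm_0^{1/6}E^{1/2}\le C\sqrt\va\,\nu,\\
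\|\cK\|_\infty&\le Cm_0^{1/6}\|u\|_\infty\|\nabla u\|_6
\le Cm_0^{1/6}\|\nabla u\|_2^{1/2}\|\nabla u\|_6^{3/2}.
\end{align*}
From (\ref{lyap}) and (\ref{D}),
\[
\int_0^T\|\nabla u\|_2^2\,dt\le\frac{C_0E}\beta\le\frac{C\mu\mu_*^2}E,\qquad
\int_0^T\|\nabla u\|_6^2\,dt\le\frac{C\mu E}{\mu_*^2}.
\]
H\"older's inequality in time, (\ref{three}) and $\mu/\mu_*\le\nu/\nu_*$ now give
\[
\int_0^T\|\cK\|_\infty\,dt\le Cm_0^{1/6}E^{1/2}\frac\mu{\mu_*}\le C\sqrt\va\,\nu .
\]
Finally $\nu\di u=G+P\ge\dot\psi-\cK$, because $P\ge0$. Inserting this in
(\ref{flow}) yields $\rho\le\bar\rho\,e^{C\sqrt\va}\le\frac32\bar\rho$ for small
$\va$. This completes the proof of Proposition \ref{prop}.
\end{proof}

\section{Asymptotic behavior in time}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th:decay}]
By (\ref{ell}) with $r=2$ and by (\ref{coer}), with $C=C(\bar\rho)$,
\[
\cL\le Cm_0^{2/3}\Big(\frac{a^2}\mu+\sigma h^2+\beta\|\nabla u\|_2^2\Big)
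\le\frac{Cm_0^{2/3}}{\mu_*}\big(\cD^2+\beta\mu\|\nabla u\|_2^2\big).
\]
So (\ref{lyap}) gives $\cL(t)\le\cL(0)e^{-2\alpha t}$, which with (\ref{coer}) is the
first estimate. By Corollary \ref{cor} and Lemma \ref{le:material}, $b$ and $N=a+h$
are bounded on $[0,\infty)$. Then (\ref{test2}) gives $h^2\le\bC\cL^{1/2}$ for a.e.\
$t$, and for all $t$ by continuity. This is the second estimate.
\end{proof}

\section{Appendix}

\noindent{\bf Appendix A} (Quoted results)
\medskip

\noindent{\it Local well-posedness {\rm(Cho and Kim \cite{CK})}. Under (\ref{data})
and (\ref{comp}), system (\ref{NS}) has a unique solution in the class
(\ref{class}) on some interval $[0,\tau]$. The time $\tau>0$ depends only on
$\mu,\lambda,\kappa,q$ and an upper bound for}
\[
\|\rho_0\|_{L^1\cap H^1\cap W^{1,q}}+\|\nabla u_0\|_{H^1}
+\|\nabla\theta_0\|_{H^1}+\|g_1\|_2+\|g_2\|_2 .
\]

The signs of $\rho$ and $\theta$ are preserved. For $\rho$ this is (\ref{flow}).
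For $\theta$, test its equation with $\vartheta=\min\{\theta,0\}$. Since
$\cT(u):\nabla u\ge0$, this gives
$\frac d{dt}\int\rho\vartheta^2+2\kappa\|\nabla\vartheta\|_2^2
\le2\|\di u\|_\infty\int\rho\vartheta^2$, and so $\vartheta=0$.

\medskip
\noindent{\it Logarithmic inequality {\rm(\cite{BKM}, in the form given in
\cite{HLX})}. If $3<q<\infty$ and $v\in D_0^1\cap D^{2,q}$ is a vector field on
$\R^3$, then}
\begin{equation}\label{BKM}
\|\nabla v\|_\infty\le C_q\big(\|\di v\|_\infty+\|\curl v\|_\infty\big)
\log\big(e+\|\nabla^2v\|_q\big)+C_q\|\nabla v\|_2+C_q .
\end{equation}

\bigskip
\noindent{\bf Appendix B} (The criterion of \cite[Theorem 2.1.1]{WZ})
\medskip

\noindent{\it Assume (\ref{data}), (\ref{comp}) and $\lambda<3\mu$. If $T^*<\infty$,
then}
\[
\|\rho\|_{L^\infty(0,T^*;L^\infty)}+\|P\|_{L^4(0,T^*;L^{12/5})}=\infty .
\]

\begin{proof}
Suppose both norms are finite, and choose $\bar\rho$ with $\rho\le2\bar\rho$. Put
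$U=\big\||u||\nabla u|\big\|_2$. Sobolev's inequality for $|u|^2$ gives
$\|Pu\|_2\le\|P\|_{12/5}\|u\|_{12}\le C\|P\|_{12/5}U^{1/2}$.

As in \cite{WZ13,WZ}, test the momentum equation with $|u|^2u$. At a given point,
rotate the axes so that $u=|u|e_1$, and write $\xi=\partial_1u_1$,
$\zeta=\partial_2u_2+\partial_3u_3$. The viscous integrand is $|u|^2$ times
\[
\mu\big(|\nabla u|^2+2|\nabla u_1|^2\big)+(\mu+\lambda)(\xi+\zeta)(3\xi+\zeta).
\]
This is at least $\frac\mu9|\nabla u|^2$, because $0<\mu+\lambda<4\mu$ and
\[
-(\xi+\zeta)(3\xi+\zeta)\le\tfrac29\big(3\xi^2+\tfrac12\zeta^2\big)
\le\tfrac29\big(|\nabla u|^2+2|\nabla u_1|^2\big).
\]
Consequently
\[
\frac14\frac d{dt}\int\rho|u|^4+\frac\mu9U^2\le C\|Pu\|_2U
\le\frac\mu{18}U^2+\bC\|P\|_{12/5}^4 .
\]
So $\int\rho|u|^4$ is bounded, and $U$ and $\|Pu\|_2$ belong to $L^2(0,T^*)$.

Now use Lemma \ref{le:identity} with $\beta=0$ and
$\sigma=2\bar\rho\kappa/(\nu\nu_*)$. As before $J_1\le\frac12\cD^2$, while
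$J_2\le\bC U\cD$ and $J_4=0$. The function $\varphi=\sigma\theta-G/\nu$ satisfies
\[
\|\nabla\varphi\|_2\le\bC\cD,\qquad
\int\rho\varphi^4\le\bC\|\sqrt\rho\,\varphi\|_2\|\varphi\|_6^3\le\bC\cL^{1/2}\cD^3 .
\]
Following \cite{WZ}, write $Q=\di(Su)-\rho\dot u\cdot u$ and integrate by parts:
\[
J_3\le\bC\big(U+\|Pu\|_2\big)\cD+a\|\rho^{1/4}u\|_4\|\rho^{1/4}\varphi\|_4
\le\bC\big(U+\|Pu\|_2\big)\cD+\bC\cL^{1/8}\cD^{7/4}.
\]
Hence $\cL'+\frac12\cD^2\le\bC\big(\cL+U^2+\|Pu\|_2^2\big)$. Gronwall's inequality
and (\ref{coer}) give (\ref{M}), which contradicts Theorem \ref{th:blow}.
\end{proof}

\end{document}
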